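# A short proof of periodic homogenization for mean field games with nonlocal coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lions and Souganidis showed that a mean field game with small viscosity, a periodically oscillating Hamiltonian and a nonlocal coupling homogenizes to a first-order mean field game. We derive this from one convexity inequality, which gives compactness, passes to the limit, and has the limiting continuity equation as its first variation. The proof needs no two-scale convergence, no uniform gradient estimate for the oscillating problem, and no differentiability of the coupling in the measure.

## 1. Introduction

Let $Q=\mathbb R^d\times[0,T]$. Let $\mathcal P$ be the space of probability measures on $\mathbb R^d$, with weak convergence against bounded continuous functions. For $0<\varepsilon\le1$ consider

$$
\begin{cases}
u^\varepsilon_t-\varepsilon\Delta u^\varepsilon+H(Du^\varepsilon,x/\varepsilon)=F(x,m^\varepsilon(t)), & u^\varepsilon(0)=u_0,\\
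m^\varepsilon_t+\varepsilon\Delta m^\varepsilon+\operatorname{div}\big(D_pH(Du^\varepsilon,x/\varepsilon)\,m^\varepsilon\big)=0, & m^\varepsilon(T)=m_T.
\end{cases}\tag{1}
$$

We make the following assumptions.

* **(H1)** $H\in C^{1,1}_{\rm loc}(\mathbb R^d\times\mathbb T^d)$, and for some $\lambda>0$,
$$H(q,y)\ge H(p,y)+D_pH(p,y)\cdot(q-p)+\lambda|q-p|^2 .$$
* **(H2)** For some $\theta\in(0,1)$ and all large $|p|$, we have $\theta H^2+d\,D_yH\cdot p\ge0$.
* **(H3)** The functions $u_0$ and $F(\cdot,m)$, $m\in\mathcal P$, are $K$-Lipschitz, and $m_T\in\mathcal P$. If $m_n\to m$ in $\mathcal P$, then $\sup_x|F(x,m_n)-F(x,m)|\to0$.

These follow from the assumptions of Lions and Souganidis [1], with the mass normalized to one. The Lipschitz continuity of $DH$ is used in their proof, and (H2) is the limit $\varepsilon\to0$ of their Bernstein condition.

As in [1], solutions of (1) are taken as given. We require that $u^\varepsilon\in C(Q)\cap C^{2,1}(\mathbb R^d\times(0,T])$, that $Du^\varepsilon$ is bounded, and that $m^\varepsilon\in C([0,T];\mathcal P)$ is a distributional solution. The bound on $Du^\varepsilon$ may depend arbitrarily on $\varepsilon$.

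The effective Hamiltonian $\bar H$ and drift $\bar b$ are defined by the cell problems on $\mathbb T^d$:

$$
\begin{gathered}
-\Delta v_p+H(p+Dv_p,y)=\bar H(p),\qquad b_p=D_pH(p+Dv_p,y),\\
\Delta\mu_p+\operatorname{div}(b_p\mu_p)=0,\qquad \int\mu_p=1,\qquad \bar b(p)=\int b_p\,\mu_p .
\end{gathered}\tag{2}
$$

The limit system is

$$
\begin{cases}
u_t+\bar H(Du)=F(x,m(t)), & u(0)=u_0,\\
m_t+\operatorname{div}\big(D\bar H(Du)\,m\big)=0, & m(T)=m_T.
\end{cases}\tag{3}
$$

In a *solution* of (3), $u\in C(Q)$ is a viscosity solution that is Lipschitz in $x$ uniformly in $t$, and $m\in C([0,T];\mathcal P)$ is a distributional solution. To give the drift a meaning, we also require that $x$ be a Lebesgue point of $Du(\cdot,t)$ for $m(t)(dx)\,dt$-almost every $(x,t)$. At such points $u(\cdot,t)$ is differentiable. The requirement is automatic when $m$ has a density.

The coupling $F$ is *monotone* if $\int(F(\cdot,m_1)-F(\cdot,m_2))\,d(m_1-m_2)\ge0$ for all $m_1,m_2\in\mathcal P$. It is *strictly monotone* if, in addition, equality forces $m_1=m_2$.

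**Theorem.** *Assume (H1)–(H3).*

1. *$\bar H$ is $C^{1,1}_{\rm loc}$, superlinear, and uniformly convex on bounded sets, and $\bar b=D\bar H$. Thus the homogenized system is the mean field game (3), with Hamiltonian $\bar H(p)-F(x,m)$.*
2. *Every sequence of solutions of (1) with $\varepsilon\to0$ has a subsequence along which $u^\varepsilon\to u$ locally uniformly on $Q$ and $m^\varepsilon\to m$ in $C([0,T];\mathcal P)$, where $(u,m)$ solves (3).*
3. *If $F$ is strictly monotone, the solution of (3) is unique and the whole family converges.*
4. *Suppose that $m_T\in L^1$ and that $D_xF(\cdot,m)$ is Lipschitz uniformly in $m$. Then every solution of (3) has $m\in L^\infty_tL^1_x$, and part 3 holds for every monotone $F$.*

This is the homogenization theorem of [1] (Theorems 1.1 and 4.1 there). Three points of the wording in [1] have to be made precise as above, as the examples in Section 5 show.

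* The convergence of $m^\varepsilon$ is written in [1] as convergence in $L^1$. Under the hypotheses of [1] the limit can be a Dirac mass, so it must be read as weak convergence of measures.
* For a merely monotone $F$, well-posedness of (3) needs more regularity in $x$, as in part 4.
* The uniform convexity of $\bar H$ holds only on bounded sets.

The separate, conditional result of [1] on local couplings is not considered here.

### Previous work

The only earlier proof of this theorem that I know is that of [1]. Besides scalar homogenization, it has four stages:

* a gradient bound uniform in $\varepsilon$, obtained from a bound on $u^\varepsilon_t$ and differentiability of $F$ in $m$;
* two-scale limits of the density and the flux;
* two energy identities, which give strong corrector convergence of $Du^\varepsilon$ in $L^2(m^\varepsilon)$;
* identification of the two-scale flux, and of its average by differentiating the corrector in $p$.

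Related papers treat local couplings with quadratic Hamiltonians [2], stationary games [3], first-order mean field control [4], and vanishing viscosity without oscillations [5].

### What is new

We replace these four stages by the inequality

$$
\frac d{dt}\int(\psi-u^\varepsilon)\,dm^\varepsilon\le\int\Big(\psi_t-\varepsilon\Delta\psi+H(D\psi,x/\varepsilon)-F(x,m^\varepsilon)\Big)\,dm^\varepsilon .
$$

It contains no derivative of $u^\varepsilon$. Locally uniform convergence of $u^\varepsilon$ and weak convergence of $m^\varepsilon$ therefore suffice to pass to the limit, and we never take a limit of the flux. Section 3 contains the whole convergence proof, including the scalar homogenization step.

The argument also removes the assumptions of [1] on $F'[m]$, allows any $m_T\in\mathcal P$, and shows that the limiting drift is defined $m$-almost everywhere even when $m$ is singular.

The individual tools are known. The inequality is half of the Lasry–Lions uniqueness computation [6]. We use Evans's perturbed test functions [7] and the half-relaxed limits of Barles and Perthame (see [8]). Recovering an equation from a variational inequality is Minty's device; for variational inequalities in the existence theory of stationary games, see [9, 10]. Using the defect in Jensen's inequality to obtain differentiability on a singular measure is an idea of Evans and Gomes [11]. Section 4 adapts classical arguments for first-order games [6, 12].

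### Notation

We write $\iint\varphi\,dm=\int_0^T\!\int\varphi(x,t)\,m(t)(dx)\,dt$. Fix a smooth, radially nonincreasing probability density $\rho$ supported in the unit ball, and put $\rho^\delta=\delta^{-d}\rho(\cdot/\delta)$. Then $\varphi_\delta=\varphi*\rho^\delta$ denotes mollification **in $x$ only**. Fix also a smooth cutoff $\kappa$ with $\mathbf 1_{B_1}\le\kappa\le\mathbf 1_{B_2}$.

A function $\psi$ on $Q$ is *regular* if $\psi,D\psi,D^2\psi$ are continuous and $\psi(x,t)=\psi(x,0)+\int_0^t\psi_t(x,s)\,ds$, where $\psi_t$ is Borel, locally bounded, and Lipschitz in $x$ uniformly in $t$. Mollification in $t$ shows that compactly supported regular functions may be used to test the equations for $m^\varepsilon$ and $m$.

## 2. Classical facts and the effective Hamiltonian

We use three classical facts about scalar equations.

**(A) The cell problem.** *For each $p$, the first equation in (2) has a solution $v_p\in C^2(\mathbb T^d)$ for exactly one constant $\bar H(p)$, and $\|Dv_p\|_\infty$ is locally bounded in $p$.*

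This is the only use of (H2), so we recall the argument. For $\alpha>0$ and $\tau\in[0,1]$, consider $\alpha v-\Delta v+H(p+Dv,y)=\tau H(p,y)$. The maximum principle bounds $\alpha v$. Put $q=p+Dv$. At a maximum of $|q|^2$ with $|q|\ge|p|$, the differentiated equation gives
$$(\Delta v)^2+d\,D_yH(q,y)\cdot q\le C|q| .$$
Since $\Delta v=H(q,y)+O(1)$, (H1) and (H2) bound $q$. Elliptic estimates, continuation from $\tau=1$ (where $v=0$) to $\tau=0$, and the limit $\alpha\to0$ give $v_p$. The constant is unique by the maximum principle.

**(B) Linear equations on the torus.** *Let $b$ be a Lipschitz vector field with $|b|\le M$. There is a unique probability density $\mu$ with $\Delta\mu+\operatorname{div}(b\mu)=0$, and $\mu\ge c_M>0$. If $g$ is Lipschitz and $\int g\mu=0$, then $-\Delta\xi+b\cdot D\xi=g$ has a $C^2$ solution with $\|D\xi\|_\infty\le C_M\|g\|_\infty$.*

This is the Fredholm alternative together with the Harnack inequality and elliptic estimates [13].

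**(C) First-order equations** [8, 14]. Call $g$ a *source* if it is uniformly continuous on $Q$ and Lipschitz in $x$ uniformly in $t$.

*Let $\bar H$ be convex and superlinear. For each source $g$, the problem $u_t+\bar H(Du)=g$, $u(0)=u_0$, has a unique viscosity solution $u^g$ that is Lipschitz in $x$ uniformly in $t$. It is locally Lipschitz and solves the equation almost everywhere. In particular,*
$$\Big|u^g-u_0-\int_0^tg\,ds\Big|\le Ct.\tag{4}$$
*It lies above every upper semicontinuous subsolution, and below every lower semicontinuous supersolution, that has initial value $u_0$ and differs from $u^g$ by a bounded function.*

The last statement reduces to comparison on bounded cylinders by considering $u^g\pm\beta(\sqrt{1+|x|^2}+Ct)$ and letting $\beta\downarrow0$.

**Lemma 1.** *For each $R$ there are $c,C>0$ such that, for $|p|,|q|\le R$,*
$$c|q-p|^2\le\bar H(q)-\bar H(p)-\bar b(p)\cdot(q-p)\le C|q-p|^2.\tag{5}$$

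*Proof.* Put $h=q-p$ and $z=v_q-v_p$. Subtracting the two cell problems and using (H1) gives
$$\bar H(q)-\bar H(p)\ge-\Delta z+b_p\cdot(h+Dz)+\lambda|h+Dz|^2 .$$
Integrate against $\mu_p$. Since $\mu_p$ is bounded below and $\int|h+Dz|^2\,dy\ge|h|^2$, the lower bound follows.

By (B), solve $-\Delta\xi+b_p\cdot D\xi=(\bar b(p)-b_p)\cdot h$ with $|D\xi|\le C|h|$. For $w=v_p+\xi$, Taylor's formula gives
$$-\Delta w+H(q+Dw,y)\le\bar H(p)+\bar b(p)\cdot h+C|h|^2 .$$
At a minimum point of $v_q-w$, the left side is at least $\bar H(q)$. ∎

Evaluating (2) at a maximum of $v_p$ gives $\bar H(p)\ge\min_yH(p,y)$, so $\bar H$ is superlinear. Together with (5), this proves part 1.

## 3. Proof of convergence

Write $f^\varepsilon(x,t)=F(x,m^\varepsilon(t))$ and
$$R^\varepsilon[\psi]=\psi_t-\varepsilon\Delta\psi+H(D\psi,x/\varepsilon)-f^\varepsilon .$$

**Lemma 2.** *Let $\psi$ be regular, with $\psi-u^\varepsilon$, $D\psi$ and $R^\varepsilon[\psi]$ bounded. Then for $0\le s<t\le T$,*
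$$\Big[\int(\psi-u^\varepsilon)\,dm^\varepsilon\Big]_s^t\le\int_s^t\!\!\int R^\varepsilon[\psi]\,dm^\varepsilon(r)\,dr.\tag{6}$$

*Proof.* Let $w=\psi-u^\varepsilon$ and $b=D_pH(Du^\varepsilon,x/\varepsilon)$. Since $R^\varepsilon[u^\varepsilon]=0$ and $H$ is convex,
$$w_t-\varepsilon\Delta w+b\cdot Dw\le R^\varepsilon[\psi].$$
For $s>0$, test the equation for $m^\varepsilon$ with $\kappa(x/n)w$ and let $n\to\infty$. The terms containing derivatives of the cutoff are $O(1/n)$, because $w$, $Dw$ and $b$ are bounded for fixed $\varepsilon$. The case $s=0$ follows by continuity. ∎

From now on, constants do not depend on $\varepsilon$.

### Step 1. Compactness of $m^\varepsilon$

The function $W^\varepsilon=u_0+\int_0^tf^\varepsilon\,ds$ is $K(1+T)$-Lipschitz in $x$. Its mollification $\Psi^\varepsilon=W^\varepsilon*\rho^\varepsilon$ satisfies
$$|\Psi^\varepsilon-W^\varepsilon|+|\Psi^\varepsilon_t-f^\varepsilon|\le C\varepsilon,\qquad |D\Psi^\varepsilon|+\varepsilon|D^2\Psi^\varepsilon|\le C .$$
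Hence $|R^\varepsilon[\Psi^\varepsilon]|\le C$. The difference $\Psi^\varepsilon-u^\varepsilon$ grows at most linearly and solves a linear parabolic equation with bounded drift and right side $R^\varepsilon[\Psi^\varepsilon]$. By the maximum principle,
$$|u^\varepsilon-\Psi^\varepsilon|+|u^\varepsilon-W^\varepsilon|\le C(t+\varepsilon).\tag{7}$$

For $\zeta\in C_b^2(\mathbb R^d)$ and $k>0$, apply (6) to $\psi=\Psi^\varepsilon\pm k\zeta$. This gives
$$\Big|\int\zeta\,d\big(m^\varepsilon(t)-m^\varepsilon(s)\big)\Big|\le\frac{C+|t-s|\,\Lambda\big(k\|D\zeta\|_\infty+k\|D^2\zeta\|_\infty\big)}{k},\tag{8}$$
where $\Lambda$ is a finite nondecreasing function independent of $\varepsilon$.

The choice $\zeta=1-\kappa(x/n)$, $k=n$, $s=T$ gives tightness:
$$m^\varepsilon(t)\big(\{|x|\ge2n\}\big)\le m_T\big(\{|x|\ge n\}\big)+C/n .$$
Fixing $\zeta$ and taking $k$ large shows that the functions $t\mapsto\int\zeta\,dm^\varepsilon(t)$ are equicontinuous. By the Prokhorov and Arzelà–Ascoli theorems, $m^\varepsilon\to m$ in $C([0,T];\mathcal P)$ along a subsequence, which we now fix.

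By (H3) and compactness of $[0,T]$, the function $f(x,t)=F(x,m(t))$ is a source and $f^\varepsilon\to f$ uniformly on $Q$.

### Step 2. Convergence of $u^\varepsilon$

Let $u=u^f$, and let $u^*$ and $u_*$ be the upper and lower half-relaxed limits of $u^\varepsilon$. By (4) and (7), $u^\varepsilon-u$ is uniformly bounded for small $\varepsilon$, and both relaxed limits are within $Ct$ of $u$.

Suppose that $\phi$ is smooth and $u^*-\phi$ has a strict local maximum at $(x_0,t_0)$, with $0<t_0\le T$. Put $p=D\phi(x_0,t_0)$. Along a subsequence, $u^\varepsilon-\phi-\varepsilon v_p(x/\varepsilon)$ has local maxima at points tending to $(x_0,t_0)$. At these points,
$$\phi_t-\varepsilon\Delta\phi-\Delta v_p+H(D\phi+Dv_p,x/\varepsilon)\le f^\varepsilon .$$
By (2), the limit is $\phi_t+\bar H(p)\le f$ at $(x_0,t_0)$. So $u^*$ is a subsolution, and in the same way $u_*$ is a supersolution. By (C), $u^*\le u\le u_*$. Thus $u^\varepsilon\to u$ locally uniformly.

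### Step 3. The inequality passes to the limit

We claim that for every $\zeta\in C_c^\infty(Q)$ and $\delta>0$,
$$\Big[\int\zeta\,dm\Big]_0^T\le\iint\Big(\zeta_t+\bar H(Du_\delta+D\zeta)-\big(\bar H(Du)\big)_\delta\Big)\,dm+C\delta,\tag{9}$$
with $C$ independent of $\zeta$ and $\delta$.

Put $\phi=u_\delta+\zeta$. Then
$$\phi_t=f_\delta-\big(\bar H(Du)\big)_\delta+\zeta_t,\tag{10}$$
and all spatial derivatives of $\phi$ and $\phi_t$ of positive order are bounded.

Fix $\eta>0$. By (2) and continuity, each $p_i\in\mathbb R^d$ has a neighborhood of slopes $p$ for which
$$-\Delta v_{p_i}+H(p+Dv_{p_i},y)\le\bar H(p)+\eta\qquad\text{for all }y .$$
Cover the closure of the range of $D\phi$ by finitely many such neighborhoods, and take a subordinate smooth partition of unity $(\chi_i)$. Set
$$a_i=\chi_i(D\phi),\qquad \psi^\varepsilon=\phi+\varepsilon\sum_i a_i\,v_{p_i}(x/\varepsilon).$$
Since $a_i\ge0$, $\sum a_i=1$ and $H$ is convex,
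$$
\begin{aligned}
R^\varepsilon[\psi^\varepsilon]&=\phi_t-f^\varepsilon-\sum_ia_i\Delta v_{p_i}+H\Big(\sum_ia_i(D\phi+Dv_{p_i}),\frac x\varepsilon\Big)+O(\varepsilon)\\
&\le\phi_t-f^\varepsilon+\bar H(D\phi)+\eta+O(\varepsilon).
\end{aligned}
$$
The error is uniform on $Q$ for fixed $\zeta,\delta,\eta$.

Insert $\psi^\varepsilon$ in (6) on $[0,T]$. On the left, $\psi^\varepsilon-u^\varepsilon\to\phi-u$ boundedly and locally uniformly, and the measures are tight. On the right, $f^\varepsilon\to f$ uniformly, and $\phi_t-f+\bar H(D\phi)$ is bounded and continuous in $x$. Letting $\varepsilon\to0$ and then $\eta\to0$ gives
$$\Big[\int(\phi-u)\,dm\Big]_0^T\le\iint\big(\phi_t-f+\bar H(D\phi)\big)\,dm .$$
Now (9) follows from (10) and $|u_\delta-u|+|f_\delta-f|\le C\delta$.

### Step 4. The gradient exists $m$-almost everywhere

This step is needed only if $m$ has no density. Let
$$\omega_\delta(x,t)=\int|Du(x-z,t)-Du_\delta(x,t)|\,\rho^\delta(z)\,dz .$$
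Averaging the lower bound in (5) gives $c\,\omega_\delta^2\le(\bar H(Du))_\delta-\bar H(Du_\delta)$. So (9) with $\zeta=0$, and the Cauchy–Schwarz inequality, give $\iint\omega_\delta\,dm\le C\sqrt\delta$. Consequently
$$\sum_{k\ge0}\omega_{2^{-k}}(x,t)<\infty\qquad\text{for $m$-almost every }(x,t).$$

Fix such a point. Since $\rho^{\delta/2}\le2^d\rho^\delta$, we have $|Du_{\delta/2}-Du_\delta|\le2^d\omega_\delta$. Thus $Du_{2^{-k}}(x,t)$ converges to some $P$, and
$$\int|Du(x-z,t)-P|\,\rho^{2^{-k}}(z)\,dz\to0 .$$
As $\rho$ is bounded below near the origin, $x$ is a Lebesgue point of $Du(\cdot,t)$.

### Step 5. The continuity equation

By Step 4 and dominated convergence, we may let $\delta\to0$ in (9). Replace $\zeta$ by $h\zeta$ with $h>0$, and divide by $h$:
$$\Big[\int\zeta\,dm\Big]_0^T\le\iint\Big(\zeta_t+\frac{\bar H(Du+hD\zeta)-\bar H(Du)}h\Big)\,dm .$$
Let $h\to0$, and apply the result to both $\zeta$ and $-\zeta$. We obtain
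$$\Big[\int\zeta\,dm\Big]_0^T=\iint\big(\zeta_t+D\bar H(Du)\cdot D\zeta\big)\,dm.\tag{11}$$
This is the second equation of (3), and part 2 is proved. ∎

## 4. Uniqueness and densities

This section concerns only the limit system. By part 2, uniqueness for (3) implies convergence of the whole family.

Let $(u,m)$ solve (3), and put $f=F(\cdot,m(\cdot))$, so that $u=u^f$. We claim that for every source $g$ with $g-f$ bounded,
$$\int(u^g-u^f)(\cdot,T)\,dm_T\le\iint(g-f)\,dm.\tag{12}$$
Indeed, $w=(u^g-u)_\delta$ is bounded by (4) and vanishes at $t=0$. With $B=D\bar H(Du)$, Jensen's inequality and convexity give
$$w_t+B\cdot Dw\le(g-f)_\delta+\big(\bar H(Du)\big)_\delta-\bar H(Du)+B\cdot(Du-Du_\delta).$$
The right side tends to $g-f$ boundedly and $m$-almost everywhere. Test (11) with $\kappa(x/n)w$, let $n\to\infty$, and then let $\delta\to0$. This proves (12).

**Proof of part 3.** Let $(u_1,m_1)$ and $(u_2,m_2)$ be solutions, with sources $f_1$ and $f_2$. The difference $f_1-f_2$ is bounded, by (H3) applied on the compact connected family $sm_1(t)+(1-s)m_2(t)$, $(s,t)\in[0,1]\times[0,T]$.

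Apply (12) to each solution, with $g$ the source of the other, and add:
$$\iint(f_1-f_2)\,d(m_1-m_2)\le0.\tag{13}$$
Strict monotonicity gives $m_1=m_2$, and then $u_1=u_2$ by (C). ∎

**Proof of part 4.** If $F$ is monotone, equality holds in (13), and hence in both inequalities that were added. In particular,
$$\int(u^{f_2}-u^{f_1})(\cdot,T)\,dm_T=\iint(f_2-f_1)\,dm_2 .$$
Adding this to (12) for $(f_2,m_2)$ shows that (12) holds for the pair $(f_1,m_2)$ as well as for $(f_1,m_1)$. Both assertions of part 4 now follow from the next lemma. ∎

**Lemma 3.** *Let $m_T\in L^1$, and let $f$ be a source with $Df$ Lipschitz in $x$ uniformly in $t$. At most one $m\in C([0,T];\mathcal P)$ satisfies (12) for all $g\in f+C_c^\infty(Q)$. For this $m$, the measure $m(t)$ has a density for every $t>0$.*

*Proof.* Let $\bar L$ be the Legendre transform of $\bar H$. By part 1, $D\bar L=(D\bar H)^{-1}$ is locally Lipschitz. We use the classical control formula [14]
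$$u^g(x,t)=\min_{\gamma(t)=x}\Big\{u_0(\gamma(0))+\int_0^t\big(\bar L(\dot\gamma)+g(\gamma,s)\big)\,ds\Big\}.$$
Minimizers satisfy Hamilton's equations
$$\dot\gamma=D\bar H(p),\qquad \dot p=Dg(\gamma,s),\qquad |p(0)|\le K.\tag{14}$$
Indeed, varying $\dot\gamma$ on sets where it is bounded, with the final point fixed, shows that $D\bar L(\dot\gamma(s))-\int_0^sDg(\gamma,r)\,dr$ is a constant of norm at most $K$.

Write $u=u^f$, let $\gamma$ be a minimizer for $u(x,T)$, and let $0<t<T$ and $|h|\le1$. Displace $\gamma(s)$ by $\frac sth$ on $[0,t]$, or by $\frac{T-s}{T-t}h$ on $[t,T]$. By Taylor's formula and (14), the actions on these intervals change by $p(t)\cdot h+O(|h|^2)$ and $-p(t)\cdot h+O(|h|^2)$, respectively. Dynamic programming gives
$$|u(\gamma(t)+h,t)-u(\gamma(t),t)-p(t)\cdot h|\le C_t|h|^2,\tag{15}$$
with $C_t$ independent of $\gamma$. This extends to all $h$ because $u(\cdot,t)$ is Lipschitz and $p$ is bounded.

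*Uniqueness.* The first displacement also works for $t=T$. It shows that $p(T)=Du(x,T)$ whenever $x$ belongs to the set $E$ of differentiability points of $u(\cdot,T)$. For $x\in E$, the minimizer $\gamma_x$ is therefore unique by (14), and Borel in $x$. Also $m_T(E)=1$.

Fix $x\in E$ and $\zeta\in C_c^\infty(Q)$, and let $\gamma^\tau$ be a minimizer for $u^{f+\tau\zeta}(x,T)$. By (14), these curves are precompact in $C^1$ as $\tau\to0$. Their limit points are minimizers for $f$, so $\gamma^\tau\to\gamma_x$. By minimality,
$$\tau\int_0^T\zeta(\gamma^\tau,t)\,dt\le(u^{f+\tau\zeta}-u^f)(x,T)\le\tau\int_0^T\zeta(\gamma_x,t)\,dt .$$
Take $g=f+\tau\zeta$ in (12), divide by $\tau$, and let $\tau\to0$ from both sides. Dominated convergence gives
$$\iint\zeta\,dm=\int\!\!\int_0^T\zeta(\gamma_x(t),t)\,dt\,dm_T(x).$$
So $m(t)$ is the image of $m_T$ under $x\mapsto\gamma_x(t)$. This determines $m$.

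*Density.* Fix $0<t<T$ and $x,x'\in E$, and put $r=|\gamma_x(t)-\gamma_{x'}(t)|$. The two affine approximations in (15) differ by at most $5C_tr^2$ on $B(\gamma_x(t),r)$. Their slopes therefore differ by at most $5C_tr$; if $r=0$, they agree by (15). Gronwall's inequality for (14) now gives
$$|x-x'|\le C_t'\,|\gamma_x(t)-\gamma_{x'}(t)| .$$
Thus $x\mapsto\gamma_x(t)$ has a Lipschitz inverse on its range. Preimages of Lebesgue-null sets are therefore null, and $m(t)$ has a density. ∎

## 5. Why the statement takes this form

The following examples satisfy the hypotheses of [1]. They are not used in the proof.

In the first two, $d=1$, $H=\bar H=p^2/2$, and
$$\sigma(x)=\Big(\frac{x^2}{1+x^2}\Big)^{1/3},\qquad F(x,m)=\frac{\sigma(x)^2}2,\qquad G(x)=\int_0^x\frac{dz}{\sigma(z)} .$$
The coupling is bounded, Lipschitz and $C^1$. It is independent of $m$, hence monotone. The function $G$ is an increasing homeomorphism of $\mathbb R$. Let $m_T$ be a smooth density supported in $[0,1]$, and let $T>G(1)$.

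**Example 1: the limit need not have a density.** Take $u_0'=\sigma\operatorname{sgn}x$. Then $u=u_0$ solves the first equation of (3). Let $\beta$ be bounded and smooth, with bounded derivative, and zero on a neighborhood of $(-\infty,0]$. The function $\zeta=\beta(|G(x)|-(t-s))$ satisfies $\zeta_t+u_x\zeta_x=0$ for $t\ge s$. Testing the continuity equation on $[s,T]$ gives
$$\int\beta(|G|)\,dm(s)=\int\beta\big(|G|-(T-s)\big)\,dm_T=0\qquad\text{for }s\le T-G(1).$$
So $m(s)=\delta_0$ for these $s$. By part 2, no subsequence of $m^\varepsilon$ converges in $L^1(Q)$, even weakly.

**Example 2: monotonicity alone does not give uniqueness.** Take $u_0'=\sigma$, so that again $u=u_0$. For $x\in[0,1]$, both
$$X(t)=G^{-1}\big(G(x)-(T-t)\big)\qquad\text{and}\qquad\max\{X(t),0\}$$
solve $\dot X=\sigma(X)$ with final value $x$. Transporting $m_T$ along these two families gives two different solutions of (3).

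**Example 3: $\bar H$ need not be globally uniformly convex.** Let $d=2$ and $H=|p|^2+p_2\cos2\pi y_1$. At $p=(0,s)$, the function $w=e^{-v_p}$ is the principal periodic eigenfunction of $\partial_{y_1}^2+s\cos2\pi y_1$. Normalize it by $\int w^2=1$, so that $\mu_p=w^2$.

Differentiating this one-dimensional cell problem in $p_1$ gives $1+\partial_{y_1}\partial_{p_1}v_p=w^{-2}/\int w^{-2}$. Differentiating again and integrating against $\mu_p$ gives
$$\partial_{p_1}^2\bar H(0,s)=2\Big(\int w^{-2}\Big)^{-1}.$$
As $s\to\infty$, the Rayleigh principle gives $\int w^2\cos2\pi y_1\to1$. Hence $\int_{1/4}^{3/4}w^2\to0$, and $\int w^{-2}\to\infty$ by the Cauchy–Schwarz inequality. Thus $\partial_{p_1}^2\bar H(0,s)\to0$.
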